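\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\AF}[1]{\ensuremath{(\mathrm{AF}_{#1})}}
\newcommand{\D}[1]{\ensuremath{(\mathrm{D}_{#1})}}

\begin{document}
\title[Co-lacunary sequences in operator bimodules]{Co-lacunary sequences in operator bimodules and noncommutative symmetric quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend R\"abiger's theorem on $2$-co-lacunary subsequences to every Banach bimodule of locally measurable operators over an arbitrary von Neumann algebra. For every $0<q<\infty$, we also characterize the noncommutative symmetric quasi-Banach spaces in which each bounded sequence has a convergent or a $q$-co-lacunary subsequence.
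\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex quasi-Banach space and let $0<q<\infty$. We call $(x_n)_{n\geq1}\subset X$ \emph{$q$-co-lacunary} if, for some $C>0$ and all finitely supported scalar sequences $\lambda$,
$$\|\lambda\|_q=\Big(\sum_{n\geq1}|\lambda_n|^q\Big)^{1/q}\leq C\Big\|\sum_{n\geq1}\lambda_nx_n\Big\|_X.$$
We study the following two properties. The second makes sense when $X$ is a lattice or a space of operators.
\begin{enumerate}
\item[\AF{q}] Each bounded sequence in $X$ has a subsequence that is convergent or $q$-co-lacunary.
\item[\D{q}] Each semi-normalized disjoint sequence of positive elements of $X$ has a $q$-co-lacunary subsequence.
\end{enumerate}
Here semi-normalized means bounded and bounded away from zero. Operators are \emph{disjoint} if their left supports are mutually orthogonal and so are their right supports.

Aldous and Fremlin \cite{AF} proved \AF{2} for the classical $L_1$-spaces, and R\"abiger \cite{Rab} proved that \AF{2} and \D{2} are equivalent in every Banach lattice. Parcet and Randrianantoanina \cite[Corollary 3.7]{PR} obtained \AF{2} for $L_1(\M)$ when $\M$ is a hyperfinite semifinite von Neumann algebra. For such algebras, acting on a separable Hilbert space, Sukochev and Zhou \cite[Theorem 1.1]{SZ} established R\"abiger's equivalence in $E(\M)$, where $E\subset(L_1+L_2)(0,\infty)$ is an order continuous symmetric Banach function space. Recently Huang and Zhu \cite{HZ} proved \AF{2} for the predual of any von Neumann algebra, and removed hyperfiniteness from the theorem on symmetric Banach spaces.

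R\"abiger's theorem requires no symmetry of the norm. Our first main result shows that the same is true for operators. The terminology is explained in Section \ref{sec-2}.

\begin{theorem}\label{main-1}
Let $\M$ be an arbitrary von Neumann algebra and let $2\leq q<\infty$. Let $\E$ be a Banach $\M$-bimodule of locally measurable operators or, more generally, a quasi-Banach such bimodule whose dual separates points. Then the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\E$ has \AF{q}.
\item $\E$ has \D{q}.
\end{enumerate}
\end{theorem}

This contains both R\"abiger's theorem and \cite[Theorem 1.1]{SZ}. It also covers spaces such as the mixed-norm spaces $L_s((0,1);L_t(\mathcal N))$, which in general are neither lattices nor symmetric. The proof, given in Section \ref{sec-3}, uses ordered Riesz products in a $C^*$-algebra in place of martingale inequalities. It includes a short proof of the theorem of Huang and Zhu on preduals.

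Theorem \ref{main-1} has two restrictions, one on $q$ and one on the dual. Neither can be dropped. Our second main result describes exactly what happens without them in symmetric spaces. We write $(r_k)_{k\geq1}$ for the Rademacher functions on $(0,1)$.

\begin{theorem}\label{main-2}
Let $E\neq\{0\}$ be a symmetric quasi-Banach function space on $(0,\infty)$, let $\M$ be a von Neumann algebra with a faithful normal semifinite trace, and let $0<q<\infty$. Then $E(\M)$ has \AF{q} if and only if all of the following hold:
\begin{enumerate}[{\rm(a)}]
\item $E(\M)$ has \D{q}.
\item Either $\M$ is atomic, or $E(0,1)\subset L_1(0,1)$ and $(r_k)_{k\geq1}$ is $q$-co-lacunary in $E(0,1)$.
\item Either $q\geq2$, or $\M$ is finite and of type {\rm I}.
\end{enumerate}
For $q\geq2$, these conditions hold if and only if $E(\M)$ has \D{q} and its dual separates points.
\end{theorem}

For instance, if $0<p<1$, then the Schatten class $C_p$ has \AF{2}. The space $L_p(0,1)$ has \D{2}, but it fails \AF{q} for every $q$. In fact, it contains a bounded, uniformly separated sequence all of whose subsequences have dense linear span (Proposition \ref{needle}). Theorem \ref{main-2} is proved in Section \ref{sec-4}. Each of Sections \ref{sec-3} and \ref{sec-4} ends with consequences and examples.

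The notation $A\lesssim B$ means that $A\leq cB$ with a constant $c$ independent of the varying quantities.

\section{Preliminaries}\label{sec-2}

\subsection{Quasi-Banach spaces}
Let $X$ be a quasi-Banach space. By the Aoki--Rolewicz theorem (see \cite[Chapter 1]{KPR}), there is $0<\gamma\leq1$ such that
\begin{equation}\label{AR}
x\mapsto\inf\Big\{\Big(\sum_{i=1}^n\|x_i\|^\gamma\Big)^{1/\gamma}:\ n\geq 1,\ x=\sum_{i=1}^nx_i\Big\}
\end{equation}
is an equivalent quasi-norm. It is a $\gamma$-norm, that is, its $\gamma$-th power is subadditive. We need the quasi-Banach form of \cite[Lemma 2]{AF}.

\begin{lemma}\label{perturbation}
Let $(y_k)$ be $q$-co-lacunary in $X$ and let $x\in X$. If $\|x_k-x-y_k\|\to0$, then $(x_k)$ has a $q$-co-lacunary subsequence.
\end{lemma}

\begin{proof}
We may assume that $X$ is $\gamma$-normed. Let $Y_m$ be the closed span of $(y_k)_{k\geq m}$, and let $T:Y_1\to\ell_q$ be the bounded operator sending $y_k$ to the $k$-th unit vector. If $x\in\bigcap_mY_m$, then all coordinates of $Tx$ vanish. If $x\notin Y_m$ for some $m$, then $T|_{Y_m}$ has a bounded extension to $Y_m\oplus\mathbb Cx$ which vanishes at $x$. In both cases a tail of $(x+y_k)$ is $q$-co-lacunary, say with constant $C$. Pass to a subsequence of this tail with $\sum_k\|x_k-x-y_k\|^\gamma\leq C^{-\gamma}/2$. Since $\|\lambda\|_\infty\leq\|\lambda\|_q$, we get $\|\sum_k\lambda_kx_k\|^\gamma\geq C^{-\gamma}\|\lambda\|_q^\gamma/2$.
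\end{proof}

\subsection{Bimodules of locally measurable operators}
We refer to \cite{Tak} for von Neumann algebras. A closed densely defined operator $x$ affiliated with $\M$ is \emph{locally measurable} if there are central projections $z_n\uparrow1$ such that each $z_n\chi_{(n,\infty)}(|x|)$ is a finite projection. These operators form a $*$-algebra $LS(\M)$ \cite{Yea}. It contains $\M$, and it contains the $\tau$-measurable operators for every faithful normal semifinite trace $\tau$ on $\M$.

\begin{definition}
A (quasi-)Banach $\M$-bimodule of locally measurable operators is a linear subspace $\E\subset LS(\M)$ with a complete (quasi-)norm such that
$$axb\in\E,\qquad\|axb\|\leq\|a\|_\infty\|x\|\,\|b\|_\infty\qquad(x\in\E,\ a,b\in\M).$$
\end{definition}

The renorming \eqref{AR} preserves this inequality. By polar decomposition, $x$, $|x|$ and $x^*$ belong to $\E$ simultaneously and have the same quasi-norm. If $x\in\E$ and $s>0$, then $\chi_{(s,\infty)}(|x|)\in\M|x|\subset\E$. If $(d_k)\subset\E$ is disjoint, then so is $(|d_k|)$, and $|\sum_k\lambda_kd_k|=\sum_k|\lambda_k||d_k|$. Hence
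\begin{equation}\label{disjoint}
\Big\|\sum_k\lambda_kd_k\Big\|=\Big\|\sum_k\lambda_k|d_k|\Big\|=\Big\|\sum_k|\lambda_k||d_k|\Big\|\geq\max_k|\lambda_k|\,\|d_k\|.
\end{equation}
In particular, a semi-normalized disjoint sequence has no convergent subsequence. Thus \AF{q} implies \D{q} for every $q>0$.

\subsection{Noncommutative symmetric spaces}
Let $\tau$ be a faithful normal semifinite trace on $\M$. The singular value function of a $\tau$-measurable operator $x$ is
$$\mu_t(x)=\inf\{s>0:\tau(\chi_{(s,\infty)}(|x|))\leq t\},\qquad t>0$$
(see \cite{FK}). For functions it is the decreasing rearrangement. A quasi-Banach space $E$ of measurable functions on $(0,\infty)$ with finite rearrangements is \emph{symmetric} if $g\in E$ and $\mu(f)\leq\mu(g)$ imply $f\in E$ and $\|f\|_E\leq\|g\|_E$. The space $E(\M)$ consists of the $\tau$-measurable $x$ with $\mu(x)\in E$, and we put $\|x\|_E=\|\mu(x)\|_E$. It is complete \cite{KS,Suk}, so it is a quasi-Banach $\M$-bimodule.

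We write $E(\Omega)$ when $\M=L_\infty(\Omega)$. Dilations are bounded on $E$, so the spaces $E(0,a)$, $0<a<\infty$, are mutually isomorphic. The fundamental function $\varphi(t)=\|\chi_{(0,t)}\|_E$ satisfies
\begin{equation}\label{fundamental}
\mu_t(f)\varphi(t)\leq\|f\|_E.
\end{equation}
Thus convergence in $E$ implies convergence in measure. By the closed graph theorem, the inclusion $E(0,1)\subset L_1(0,1)$ is continuous whenever it holds.

\section{Proof of Theorem \ref{main-1}}\label{sec-3}

We begin with a selection lemma that serves both main theorems. Riesz products, with real or imaginary coefficients, are a classical tool for lacunary series (see \cite{Zyg}). Here the factors need not commute.

\begin{lemma}\label{Riesz}
Let $\rho$ be a state on a unital $C^*$-algebra $\A$, and let $(\phi_n)$ be a bounded sequence in $\A^*$ which is not relatively norm compact. There are a subsequence $(\phi_{n_k})$, self-adjoint contractions $y_k\in\A$ and $C>0$ with the following property. For $N\geq1$ and $\lambda,z\in\mathbb C^N$ with $\|z\|_\infty\leq1$, put
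$$P(z)=(1+z_1y_1)(1+z_2y_2)\cdots(1+z_Ny_N),\qquad\omega=\sum_{k=1}^N\lambda_k\phi_{n_k}.$$
Then
\begin{equation}\label{Riesz-ineq}
|\rho(P(z))|\leq2,\qquad\Big|\sum_{k=1}^N\lambda_kz_k\Big|\leq C\big(|\omega(P(z))|+\|\omega\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Pass to a uniformly separated subsequence. It remains uniformly separated on some separable unital $C^*$-subalgebra, and restriction does not increase $\|\omega\|$. So we may assume that $\A$ is separable, that $\phi_n\to\phi$ weak$^*$, and that the functionals $\theta_n=\phi_n-\phi$ satisfy $\inf_n\|\theta_n\|>0$.

Choose self-adjoint $h_n\in\A$ with $\|h_n\|\leq1/2$ and $\inf_n|\theta_n(h_n)|>0$. After passing to a subsequence, there is $\psi\in\A^*$ such that
$$\theta_n(ah_n)\to\psi(a)\quad(a\in\A),\qquad c:=|\psi(1)|>0.$$
A diagonal argument gives an infinite set $I\subset\mathbb N$ such that $\lim_{n\in I}\sigma(ah_n)$ exists for all $a\in\A$ and all $\sigma\in\{\rho,\phi,\psi,\theta_1,\theta_2,\dots\}$. Fix $b\in\A$ with $\|b\|\leq3$ and $\phi(b)=2\|\phi\|$. Fix $0<\eta\leq\min\{1,c/20\}$, with $\eta\leq\|\phi\|$ if $\phi\neq0$.

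We choose $m_1<n_1<m_2<n_2<\cdots$ in $I$ inductively and put
$$y_k=h_{n_k}-h_{m_k},\qquad P_0=1,\qquad P_k=P_{k-1}(1+z_ky_k).$$
At step $k$, the elements $P_{k-1}$ with $|z_1|,\dots,|z_{k-1}|\leq1$ form a compact set. We require that every $a$ in this set satisfy
\begin{gather}
|\sigma(ay_k)|\leq2^{-k}\eta\qquad\text{for }\sigma\in\{\rho,\phi,\psi,\theta_{n_1},\dots,\theta_{n_{k-1}}\},\label{sel-1}\\
|\theta_{n_k}(a)|+|\theta_{n_k}(ay_k)-\psi(a)|+|\theta_{n_k}(b)|\leq2^{-k}\eta.\label{sel-2}
\end{gather}
This is possible because bounded weak$^*$ convergent sequences converge uniformly on compact sets. Indeed, \eqref{sel-1} holds for all sufficiently large $m_k<n_k$ in $I$. Once $m_k$ is fixed, \eqref{sel-2} holds for large $n_k$, since $\theta_n(ah_n)\to\psi(a)$ and $\theta_n\to0$ weak$^*$.

Write $P=P(z)=P_N$. As $P_l-P_{l-1}=z_lP_{l-1}y_l$, summing \eqref{sel-1} gives
$$|\rho(P)|\leq2,\qquad|\phi(P)|\leq2\|\phi\|,\qquad|\psi(P)|\geq c/2.$$
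In the same way, $|\theta_{n_k}(P-P_k)|\leq2^{-k}\eta$ and $|\psi(P-P_{k-1})|\leq2^{1-k}\eta$ for $k\leq N$. By \eqref{sel-2}, $|\theta_{n_k}(P_k)-z_k\psi(P_{k-1})|\leq2^{-k}\eta$. Therefore
$$|\theta_{n_k}(P)-z_k\psi(P)|\leq4\cdot2^{-k}\eta.$$
Now $\omega=s\phi+\sum_k\lambda_k\theta_{n_k}$ with $s=\sum_k\lambda_k$, and \eqref{sel-2} gives
$$|s\phi(P)|\leq|s\phi(b)|\leq3\|\omega\|+\eta\|\lambda\|_\infty.$$
Combining these estimates, we obtain
\begin{equation}\label{almost}
\frac c2\Big|\sum_k\lambda_kz_k\Big|\leq|\omega(P)|+3\|\omega\|+5\eta\|\lambda\|_\infty.
\end{equation}
If $z$ is a coordinate vector, then $\|P\|\leq2$. Since $5\eta\leq c/4$, these choices of $z$ show that $5\eta\|\lambda\|_\infty\leq\frac c4\|\lambda\|_\infty\leq5\|\omega\|$. Substituting this into \eqref{almost} proves \eqref{Riesz-ineq} with $C=16/c$.
\end{proof}

The lemma gives another proof of the theorem of Huang and Zhu.

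\begin{corollary}[{\cite[Theorem 1.2]{HZ}}]\label{L1}
A bounded sequence in $\M_*$ which is not relatively norm compact has a $2$-co-lacunary subsequence.
\end{corollary}

\begin{proof}
Use \eqref{Riesz-ineq} with $z=it$, where $t\in\mathbb R^N$ and $\|t\|_2=1$. Then $\|P(z)\|\leq\prod_k(1+t_k^2)^{1/2}\leq2$. Choosing $t$ proportional to the real or the imaginary part of $\lambda$, we get $\|\lambda\|_2\leq3\sqrt2\,C\|\omega\|$.
\end{proof}

From here through Proposition \ref{splitting}, $\E$ is a $\gamma$-normed quasi-Banach $\M$-bimodule with the following property:
\begin{equation}\label{c0}
\text{if $(d_k)\subset\E$ is disjoint and }\sup_{A\text{ finite}}\Big\|\sum_{k\in A}d_k\Big\|<\infty,\text{ then }\|d_k\|\to0.
\end{equation}
By \eqref{disjoint}, this follows from \D{q} for any $0<q<\infty$.

\begin{lemma}\label{monotone}
Let $0\leq x\in LS(\M)$, and let $g_k\uparrow g$ be projections in $\M$ commuting with $x$, with $x=xg$. If $(xg_k)$ is a bounded sequence in $\E$, then $x\in\E$ and $\|x-xg_k\|\to0$.
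\end{lemma}

\begin{proof}
For $k_1<l_1<k_2<l_2<\cdots$, the elements $x(g_{l_i}-g_{k_i})$ are disjoint. Each finite sum of them is some $xg_k$ multiplied by a projection. By \eqref{c0} they tend to zero, so $(xg_k)$ is Cauchy. Its limit $x'$ satisfies $(x'-x)(1-g)=0$ and $(x'-x)g_k=0$ for all $k$. Hence $x'=x$.
\end{proof}

Let $e\in\E$ be a projection. By \eqref{c0}, every orthogonal sequence of subprojections of $e$ tends to zero in $\E$. It follows that $e$ is $\sigma$-finite. Since equivalent projections have equal quasi-norms, $e$ is also finite. Applying this to spectral projections, we see that all elements of $\E$ vanish on the type III summand of $\M$. We may therefore assume that $\M$ has a faithful normal semifinite trace $\tau$. We denote the norm of $L_1(\M,\tau)$ by $\|\cdot\|_1$.

\begin{lemma}\label{continuity}
If $x\in\E$ and $(h_n)\subset\M$ are projections tending to zero strongly, then $\|xh_n\|\to0$ and $\|h_nx\|\to0$. This applies in particular when $\tau(h_n)\to0$.
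\end{lemma}

\begin{proof}
Let $e\in\E$ be a projection of finite trace. If $f_n\leq e$ are projections and $\tau(f_n)\to0$, then $\|f_n\|\to0$. Indeed, along any subsequence with summable traces we have $\bigvee_{k\geq n}f_k\downarrow0$, and Lemma \ref{monotone} applies with $x=e$.

The positive contractions $a_n=|h_ne|\in e\M e$ satisfy $\tau(a_n^2)=\tau(eh_ne)\to0$. For $\varepsilon>0$,
$$\|eh_n\|^\gamma=\|a_n\|^\gamma\leq\varepsilon^\gamma\|e\|^\gamma+\|\chi_{(\varepsilon,\infty)}(a_n)\|^\gamma,$$
and the last term tends to zero. So $\|aeh_n\|\to0$ for every $a\in\M$.

The elements $ae$, with $a$ and $e$ as above, are dense in $\E$. To see this, let $x\in\E$ and $g_k=\chi_{(1/k,k)}(|x|)\in\E$. Then $xg_k\in\M$, and $xg_k\to x$ by Lemma \ref{monotone} applied to $|x|$. By the same lemma, the $\sigma$-finite projection $g_k$ is a limit in $\E$ of subprojections of finite trace. This proves the first assertion. The second follows by taking adjoints.
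\end{proof}

Call a projection $f\in\E$ \emph{admissible} if $x\mapsto xf$ maps $\E$ boundedly into $L_1(\M,\tau)$. The same is then true of $x\mapsto fx$. Finite orthogonal sums of admissible projections are admissible. An orthogonal family $(f_i)$ of admissible projections is \emph{complete} if $x=x\sum_if_i$ for all $x\in\E$.

\begin{lemma}\label{admissible}
If $\E^*$ separates points, then a complete family of admissible projections exists.
\end{lemma}

\begin{proof}
We first show that each nonzero projection $e\in\E$ dominates a nonzero admissible one. We may assume that $\tau(e)<\infty$. Take $\phi\in\E^*$ with $\phi(e)\neq0$. Its restriction to $e\M e$ is bounded, and it is countably additive on projections by Lemma \ref{monotone}. As $e$ is $\sigma$-finite, this restriction is normal \cite[Corollary III.3.11]{Tak}. So it has the form $a\mapsto\tau(ya)$ with $0\neq y\in L_1(e\M e)$.

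Choose $s>0$ such that $f=\chi_{(s,\infty)}(|y^*|)\neq0$. By polar decomposition there is $b\in e\M e$ with $yb=f$. For $x\in\E$, the operators $a_n=|xf|\chi_{[0,n]}(|xf|)$ lie in $f\M f$, and
$$\tau(a_n)=\phi(ba_n)\leq\|\phi\|\,\|b\|_\infty\|x\|.$$
Letting $n\to\infty$ shows that $f$ is admissible.

Now let $(f_i)$ be a maximal orthogonal family of nonzero admissible projections. If $x(1-\sum_if_i)\neq0$ for some $x\in\E$, then a nonzero spectral projection of its modulus lies in $\E$ and is orthogonal to every $f_i$. This contradicts maximality.
\end{proof}

The next lemma is a bimodule counterpart of \cite[Theorem 2.5]{CDS}.

\begin{lemma}\label{hump}
Let $(e_m)$ be admissible projections increasing to a projection $e\in\M$. Suppose that $y_n=ey_ne\in\E$ and that $\lim_n(\|y_ne_m\|_1+\|e_my_n\|_1)=0$ for every $m$. Then $\|y_{n_k}-d_k\|\to0$ for some subsequence $(y_{n_k})$ and some disjoint sequence $(d_k)\subset\E$.
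\end{lemma}

\begin{proof}
Choose $\varepsilon_k>0$ with $\varepsilon_k\|e_k\|\to0$, and pass to a subsequence with $\|y_ke_k\|_1\leq2^{-k}\varepsilon_k$. Put
$$h_k=\chi_{(\varepsilon_k,\infty)}(|y_ke_k|),\qquad g_k=e_k\wedge\Big(1-\bigvee_{j\geq k}h_j\Big).$$
Then $\tau(h_k)\leq2^{-k}$, so $\tau(e_k-g_k)\leq2^{1-k}$ and $g_k\uparrow e$. Also $\|y_kg_k\|_\infty\leq\varepsilon_k$, whence $\|y_kg_k\|\leq\varepsilon_k\|e_k\|\to0$. By Lemma \ref{continuity}, there are $k_1<k_2<\cdots$ with $\|y_{k_i}(e-g_{k_{i+1}})\|\to0$. The projections $u_i=g_{k_{i+1}}-g_{k_i}$ are mutually orthogonal, and $\|y_{k_i}-y_{k_i}u_i\|\to0$.

Repeat the argument for $(y_{k_i}^*)$. After passing to a further subsequence and relabelling, we have two orthogonal sequences of projections $(u_k)$ and $(u_k')$ with $\|y_k-y_ku_k\|\to0$ and $\|y_k-u_k'y_k\|\to0$. Take $d_k=u_k'y_ku_k$.
\end{proof}

\begin{proposition}\label{splitting}
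Let $(f_i)$ be a complete family of admissible projections, and let $(x_n)$ be bounded in $\E$. Suppose that $(x_nf_i)_n$ and $(f_ix_n)_n$ are relatively norm compact in $L_1(\M,\tau)$ for every $i$. Then there are a subsequence $(x_{n_k})$, an element $x\in\E$ and a disjoint sequence $(d_k)\subset\E$ such that $\|x_{n_k}-x-d_k\|\to0$.
\end{proposition}

\begin{proof}
Assume that $\|x_n\|\leq1$. By Lemma \ref{continuity}, for each $n$ we have $x_nf_i=f_ix_n=0$ for all but countably many $i$. So there are finite sums $e_m$ of the $f_i$ such that $e_m\uparrow e$ and $x_n=ex_ne$ for all $n$. After passing to a subsequence, the limits
$$v_m=\lim_nx_ne_m,\qquad w_m=\lim_ne_mx_n$$
exist in $L_1(\M,\tau)$. They satisfy
$$v_le_m=v_m=ev_m\quad(l\geq m),\qquad w_je=w_j,\qquad e_jv_m=w_je_m.$$

\textbf{Step 1}: $v_m\in\E$ and $\|v_m\|\leq1$.

Write $v=v_m$, fix $k$, and let $g=\chi_{(0,k]}(|v|)\leq e_m$. Then $vg\in\M e_m\subset\E$ and $\|(x_n-v)g\|_1\to0$. If $\varepsilon_n\downarrow0$ slowly enough, the projections $h_n=\chi_{(\varepsilon_n,\infty)}(|(x_n-v)g|)\leq g$ satisfy $\tau(h_n)\to0$. The identity
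$$vg=x_n(g-h_n)+(v-x_n)(g-h_n)+vgh_n$$
gives $\|vg\|^\gamma\leq1+\varepsilon_n^\gamma\|g\|^\gamma+\|vgh_n\|^\gamma$. By Lemma \ref{continuity}, $\||v|g\|=\|vg\|\leq1$. Now let $k\to\infty$ and apply Lemma \ref{monotone} to $|v|$.

\textbf{Step 2}: $(v_m)$ converges in $\E$.

Otherwise there are $m_1<l_1<m_2<l_2<\cdots$ such that the elements $y_k=v_{l_k}-v_{m_k}$ satisfy $\inf_k\|y_k\|>0$. Since $y_k=v_l(e_{l_k}-e_{m_k})$ for $l\geq l_k$, every finite sum of distinct $y_k$ has quasi-norm at most $1$. For fixed $j$, we have $y_ke_j=0$ for large $k$, and
$$\|e_jy_k\|_1=\|w_j(e_{l_k}-e_{m_k})\|_1\to0.$$
By Lemma \ref{hump}, after passing to a subsequence, $\sum_k\|y_k-d_k\|^\gamma<\infty$ for some disjoint sequence $(d_k)$. This sequence contradicts \eqref{c0}.

\textbf{Step 3}: Let $x=\lim_mv_m\in\E$. Then $x=exe$ and $xe_m=v_m$. Since $e_j$ is admissible, we also have $e_jx=\lim_me_jv_m=\lim_mw_je_m=w_j$ in $L_1(\M,\tau)$. Thus Lemma \ref{hump} applies to $(x_n-x)$.
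\end{proof}

We can now prove the first main result. As in \cite{SZ}, a bounded sequence is either detected in an $L_1$-space or reduced to a disjoint sequence.

\begin{proof}[Proof of Theorem \ref{main-1}]
The implication (i)$\Rightarrow$(ii) was noted after \eqref{disjoint}. Assume (ii). We may suppose that $\E$ is $\gamma$-normed. Then \eqref{c0} holds, and we may take $\M$ semifinite. Let $(f_i)$ be given by Lemma \ref{admissible}, and let $(x_n)$ be bounded in $\E$.

\textbf{Case A}: For some $i$, one of $(x_nf_i)_n$ and $(f_ix_n)_n$ is not relatively compact in $L_1(\M,\tau)$.

Say it is the first. By Corollary \ref{L1} and admissibility, some subsequence satisfies
$$\|\lambda\|_q\leq\|\lambda\|_2\lesssim\Big\|\sum_k\lambda_kx_{n_k}f_i\Big\|_1\lesssim\Big\|\sum_k\lambda_kx_{n_k}\Big\|.$$

\textbf{Case B}: All these sequences are relatively compact.

Proposition \ref{splitting} gives $\|x_{n_k}-x-d_k\|\to0$ with $(d_k)$ disjoint and bounded. If $\liminf_k\|d_k\|=0$, then $(x_n)$ has a convergent subsequence. Otherwise $(d_k)$ has a $q$-co-lacunary subsequence, by \D{q} and \eqref{disjoint}. By Lemma \ref{perturbation}, so does $(x_n)$. Note that this case does not use $q\geq2$.
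\end{proof}

We close the section with some remarks. A Banach lattice with \D{2} contains no lattice copy of $c_0$. It is therefore order continuous, and can be represented as an ideal of measurable functions on a disjoint union of probability spaces \cite[Proposition 1.a.9 and Theorem 1.b.14]{LT}. So R\"abiger's theorem is the abelian Banach case of Theorem \ref{main-1} with $q=2$.

Aldous and Fremlin asked whether cotype $2$ implies \AF{2}, and R\"abiger \cite{Rab} confirmed this for Banach lattices. By \eqref{disjoint}, the norm of a disjoint sum does not depend on signs, so cotype $q$ implies \D{q}. This gives the answer for bimodules.

\begin{corollary}
Every Banach bimodule of locally measurable operators with cotype $q$, where $2\leq q<\infty$, has \AF{q}.
\end{corollary}

Finally, a one-sided module structure would not suffice in Theorem \ref{main-1}. Embed the projective tensor product $\ell_2\widehat\otimes c_0$ in $B(\ell_2)$ by letting $\xi\otimes u$ act as $\zeta\mapsto(\sum_n2^{-n}u_n\zeta_n)\xi$. With its own norm it is a Banach left $B(\ell_2)$-module. It contains $c_0$, so it fails \AF{q} for all $q$. Yet every normalized sequence $(x_k)$ with orthogonal left supports is $2$-co-lacunary. Indeed, the $x_k$ have biorthogonal functionals given by contractions $T_k:c_0\to\ell_2$ with mutually orthogonal ranges, and $\|\sum_k\lambda_kT_k\|\leq\|\lambda\|_2$.

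\section{Proof of Theorem \ref{main-2}}\label{sec-4}

We first show that local integrability is necessary. The use of the law of large numbers below comes from Roberts's needle points (see \cite[Chapter 9]{KPR}). The idea of building many scales into one sequence, so that every subsequence can recover each of them, appears in \cite{JMS}. In a Banach space, by contrast, a bounded sequence all of whose subsequences have dense span is relatively compact \cite{FZ}.

\begin{proposition}\label{needle}
Suppose that $E(0,1)\not\subset L_1(0,1)$, and let $E_0$ be the closure of $L_\infty(0,1)$ in $E(0,1)$. For every $\varepsilon>0$ there is a sequence $(x_n)\subset E_0$ with $\sup_n\|x_n-r_n\|_E\leq\varepsilon$, every subsequence of which has dense linear span in $E_0$. Consequently, $E(0,1)$ fails \AF{q} for every $q$.
\end{proposition}

\begin{proof}
Since $E(0,1)$ contains an unbounded function, \eqref{fundamental} gives $\varphi(0+)=0$. Hence a uniformly bounded sequence on $(0,1)$ which tends to zero in measure tends to zero in $E$. In particular, the dyadic step functions are dense in $E_0$. Let $(g_j)$ list the indicators of the dyadic intervals, each infinitely often. By \eqref{AR}, there is $K$ such that $\|\sum_if_i\|_E^\gamma\leq K\sum_i\|f_i\|_E^\gamma$, for finite or infinite sums.

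Truncating a small multiple of a nonnegative nonintegrable element of $E(0,1)$ gives bounded nonnegative functions with arbitrarily small quasi-norm and arbitrarily large integral. We can therefore choose inductively bounded functions $Y_j\geq0$ and integers $1=N_0<N_1<\cdots$ as follows. First choose $Y_j$ with
$$\|Y_j\|_E^\gamma\leq\frac{2^{-j}\varepsilon^\gamma}{KN_{j-1}},\qquad c_j:=\int_0^1Y_j\geq j\Big(1+\sum_{i<j}\|Y_i\|_\infty\Big).$$
Let $(Y_{j,n})_{n\geq1}$ be independent copies of $Y_j$ on $(0,1)$. By the law of large numbers and the first paragraph, choose $N_j$ such that
$$\Big\|\frac1{N_jc_j}\sum_{n\in A}Y_{j,n}-1\Big\|_E\leq\frac1j\qquad\text{whenever }|A|=N_j.$$
The left side depends only on the cardinality of $A$, by symmetry of $E$.

Put $x_n=r_n+\sum_{j\geq1}g_jY_{j,n}$. Then $x_n\in E_0$ and $\|x_n-r_n\|_E\leq\varepsilon$. If $|A|=N_j$, then
\begin{align*}
\frac1{N_jc_j}\sum_{n\in A}x_n-g_j={}&\frac1{N_jc_j}\sum_{n\in A}\Big(r_n+\sum_{i<j}g_iY_{i,n}\Big)+g_j\Big(\frac1{N_jc_j}\sum_{n\in A}Y_{j,n}-1\Big)\\
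&+\frac1{N_jc_j}\sum_{n\in A}\sum_{i>j}g_iY_{i,n}.
\end{align*}
The first term is bounded pointwise by $1/j$, and the second has quasi-norm at most $1/j$. The $\gamma$-th power of the quasi-norm of the third is at most $KN_j\sum_{i>j}\|Y_i\|_E^\gamma\leq2^{-j}\varepsilon^\gamma$. So the left side tends to zero as $j\to\infty$, uniformly in $A$. Thus the closed span of any subsequence contains every dyadic indicator, and equals $E_0$.

In particular, the first term of any subsequence lies in the closed span of the remaining terms, so no subsequence is $q$-co-lacunary. Since $\|r_n-r_m\|_E=2\varphi(1/2)$ for $n\neq m$, the sequence is uniformly separated when $\varepsilon$ is small.
\end{proof}

The next two lemmas deal with $q<2$.

\begin{lemma}\label{L2}
If $(r_k)$ is $q$-co-lacunary in $E(0,1)$ for some $q<2$, then $E(0,1)\subset L_2(0,1)$ continuously.
\end{lemma}

\begin{proof}
Fix $1/2<\alpha<1/q$, and let $S_N=r_1+\dots+r_N$. The set $\{|S_N|>N^\alpha\}$ has measure at most $2\exp(-N^{2\alpha-1}/2)$, which is less than $(N+1)^{-3}$ for large $N$. For such $N$,
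$$N^{1/q}\lesssim\|S_N\|_E\lesssim N^\alpha+N\varphi((N+1)^{-3}).$$
Hence $\varphi((N+1)^{-3})\gtrsim1/N$, and so $\varphi(t)\gtrsim t^{1/3}$ on $(0,1)$. By \eqref{fundamental}, $\mu_t(f)\lesssim t^{-1/3}\|f\|_E$.
\end{proof}

The selection of subsequences comparable in distribution with the Rademacher system has been studied by Astashkin \cite{Ast}. We need a one-sided estimate for functions that are not assumed to be bounded. Since $E$ need not be fully symmetric, we compare the rearrangements pointwise.

\begin{lemma}\label{Rademacher}
Let $(\Omega,\mathbb P)$ be a probability space. Let $(g_n)\subset L_2(\Omega)$ be bounded and not relatively compact in $L_1(\Omega)$. There is a subsequence such that all finite sums $R=\sum_k\lambda_kr_k$ and $G=\sum_k\lambda_kg_{n_k}$ satisfy
$$\mu_t(R)\lesssim\mu_t(G)+\|G\|_2,\qquad0<t<1.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{Riesz} with $\A=L_\infty(\Omega)$ and $\rho=\mathbb P$. The kernel
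$$Q(t,\cdot)=\prod_{k=1}^N(1+r_k(t)y_k)$$
is nonnegative, with $\int_0^1Q(t,\cdot)\,dt=1$ and $\int_\Omega Q(t,\cdot)\,d\mathbb P\leq2$. By \eqref{Riesz-ineq},
$$|R(t)|\leq C\Big(\int_\Omega|G|\,Q(t,\cdot)\,d\mathbb P+\|G\|_1\Big).$$
Let $A\subset(0,1)$ have measure $s>0$, and put $w=\int_AQ(t,\cdot)\,dt$. Then $0\leq w\leq1$ and $\int w\,d\mathbb P\leq2s$. The set $\{|G|>\mu_{s^2}(G)\}$ has probability at most $s^2$, so
$$\int_\Omega|G|w\,d\mathbb P\leq2s\mu_{s^2}(G)+s\|G\|_2.$$
Therefore
\begin{equation}\label{average}
\frac1s\int_A|R|\leq2C\big(\mu_{s^2}(G)+\|G\|_2\big).
\end{equation}

Let $s=6^{-u}$ with $u\geq2$. Bonami's inequality \cite{Bon} gives
$$\|R\|_{2u}\leq\Big(\frac{2u-1}{u-1}\Big)^{1/2}\|R\|_u\leq\sqrt3\,\|R\|_u.$$
By the Paley--Zygmund inequality for $|R|^u$, the set $\{|R|\geq\|R\|_u/2\}$ has measure at least $(1-2^{-u})^23^{-u}\geq s$. Choose $A$ inside this set. Chebyshev's inequality and \eqref{average} yield
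$$\mu_{s^2}(R)\leq s^{-2/u}\|R\|_u=36\|R\|_u\leq144C\big(\mu_{s^2}(G)+\|G\|_2\big).$$
This is the assertion for $t\leq t_0=36^{-2}$. For $t>t_0$, use $\mu_t(R)\leq\mu_{t_0}(R)$ and $\mu_{t_0}(G)\leq36\|G\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Suppose first that $E(\M)$ has \AF{q}. We have already seen that (a) follows.

If $\M$ is not atomic, there is a nonzero projection $e$ of finite trace such that $e\M e$ has no minimal projections. This algebra contains a trace preserving copy of $L_\infty(0,\tau(e))$. Hence $E(0,1)$ is isomorphic to a closed subspace of $E(\M)$ and has \AF{q}. By Proposition \ref{needle}, $E(0,1)\subset L_1(0,1)$. The Rademacher sequence is uniformly separated and has the same joint distribution as each of its subsequences, so it is $q$-co-lacunary. This proves (b).

Suppose that $\M$ is not finite of type I. Then there are a nonzero projection $e$ of finite trace and $(s_k)\subset\M$ such that
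$$s_k^*s_l+s_l^*s_k=2\delta_{kl}e.$$
Indeed, if $\M$ has a properly infinite summand, take $e$ in that summand and $s_k=u_ke$, where the $u_k$ are isometries of the summand with orthogonal ranges. Otherwise choose $e$ with $e\M e$ of type $\mathrm{II}_1$. This algebra contains a unital copy of the CAR algebra, and we take the $s_k$ to be anticommuting self-adjoint unitaries in it. For real $\lambda$ we obtain $\|\sum_k\lambda_ks_k\|_E=\|\lambda\|_2\|e\|_E$. So $(s_k)$ has no convergent subsequence, and no $q$-co-lacunary subsequence if $q<2$. This proves (c).

Conversely, assume (a), (b) and (c). If $e$ is a minimal projection, then $\tau(e)<\infty$ and $|xe|$ is a multiple of $e$ for each $x\in E(\M)$. So $e$ is admissible. If $E(0,1)\subset L_1(0,1)$, then every projection $e$ of finite trace is admissible, because $\mu(xe)\leq\mu(x)\chi_{(0,\tau(e))}$. By (b), the admissible projections therefore have supremum $1$. Hence the bounded functionals $x\mapsto\tau(axe)$, with $a\in\M$ and $e$ admissible, separate points.

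For $q\geq2$, Theorem \ref{main-1} now gives \AF{q}. Together with the necessity already proved, it also gives the last assertion of the theorem.

Let $q<2$. By (c), $\M$ is finite of type I. So $1=\sum_if_i$, where the $f_i$ are central projections of finite trace and $f_i\M=M_{k_i}(L_\infty(\Omega_i))$. Here $(\Omega_i,\mathbb P_i)$ is a probability space, and $\tau$ is a multiple of $\operatorname{tr}\otimes\mathbb P_i$ on $f_i\M$. If $\M$ is atomic, we take every $\Omega_i$ to be a point. In either case of (b), $(f_i)$ is a complete family of admissible projections.

Let $(x_n)$ be bounded in $E(\M)$. If $(x_nf_i)_n$ is relatively compact in $L_1(\M,\tau)$ for every $i$, then Case B in the proof of Theorem \ref{main-1} gives the required subsequence. Otherwise $\M$ is not atomic. Moreover, for some $i$, a fixed matrix entry $g_n$ of $x_nf_i$ forms a bounded sequence in $L_1(\Omega_i)$ which is not relatively compact. Multiplying by matrix units and using the boundedness of dilations, we get
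$$\Big\|\sum_n\lambda_ng_n\Big\|_{E(\Omega_i)}\lesssim\Big\|\sum_n\lambda_nx_n\Big\|_{E(\M)}.$$
By (b) and Lemma \ref{L2}, $E(\Omega_i)\subset L_2(\Omega_i)$ continuously. Lemma \ref{Rademacher} and (b) then give a subsequence with
$$\|\lambda\|_q\lesssim\Big\|\sum_k\lambda_kr_k\Big\|_E\lesssim\Big\|\sum_k\lambda_kg_{n_k}\Big\|_{E(\Omega_i)}\lesssim\Big\|\sum_k\lambda_kx_{n_k}\Big\|_{E(\M)}.$$
Thus $(x_{n_k})$ is $q$-co-lacunary.
\end{proof}

In $L_p(\M)$, normalized disjoint sequences are isometrically equivalent to the unit vector basis of $\ell_p$. In $L_p(0,1)$, the Rademacher functions span $\ell_2$. Theorem \ref{main-2} therefore takes the following form.

\begin{corollary}
Let $\M$ be semifinite and infinite dimensional, and let $0<p,q<\infty$. Then $L_p(\M)$ has \AF{q} if and only if $p\leq q$ and at least one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $q\geq2$ and $p\geq1$;
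\item $q\geq2$ and $\M$ is atomic;
\item $\M$ is a direct sum of finite dimensional matrix algebras.
\end{enumerate}
\end{corollary}

Disjoint operators $d_k\in E(\M)$ are isometrically equivalent to disjointly supported functions with rearrangements $\mu(d_k)$. So \D{q} passes from $E$ to $E(\M)$. Applying Theorem \ref{main-2} first to $L_\infty(0,\infty)$ and then to $\M$, we obtain the following.

\begin{corollary}
If $q\geq2$ and a symmetric quasi-Banach function space $E$ on $(0,\infty)$ has \AF{q}, then so does $E(\M)$ for every semifinite $(\M,\tau)$.
\end{corollary}

The non-atomic case of Theorem \ref{main-2} does occur for $q<2$. Let $0<\beta<1/2$ and $\varphi(t)=(2+\log(1/t))^{-\beta}$ for $0<t\leq1$, and put $\|f\|_E=\int_0^1\mu_t(f)\,d\varphi(t)$. Every normalized disjoint sequence in the Lorentz space $E(0,1)$ has a subsequence equivalent to the unit vector basis of $\ell_1$ \cite[Theorem 5.1]{FJT}. For real $\lambda$ with decreasing rearrangement $\lambda^*$, we have $|\sum_k\lambda_kr_k|\geq n\lambda_n^*$ on a set of measure at least $2^{-n-1}$. Hence
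$$\lambda_n^*\lesssim n^{\beta-1}\Big\|\sum_k\lambda_kr_k\Big\|_E.$$
It follows that $E(0,1)$ has \AF{q} for $1/(1-\beta)<q<2$. For the same $q$ and any $\mathrm{II}_1$ factor $\M$ with its normalized trace, $E(\M)$ satisfies (a) and (b) but fails \AF{q}.

For bimodules that are not symmetric, we do not obtain a characterization when $q<2$ or when the dual fails to separate points. Theorem \ref{main-2} shows that \D{q} alone is insufficient in both situations.

\end{document}
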